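# Tight sample complexity of roadmaps for near-optimal motion planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many samples a roadmap in $[0,1]^d$ needs in order to contain, for every arrangement of obstacles, a path at most $1+\varepsilon$ times as long as the shortest path of clearance $\delta$. The best previous bounds, for fixed $d$, were $O((\varepsilon\delta)^{-d})$ and $\Omega(\delta^{-d})$. We show that the answer does not depend on $\varepsilon$: every sample set of covering radius $\delta/3$ suffices, even for $\varepsilon=0$. If edges have length at most $r$, the answer is $\Theta(\delta^{-d}+r^{-d}\varepsilon^{-(d-1)/2})$. Finally, for tensor roadmaps of several robots it is $\Theta(\delta^{-d}\varepsilon^{-(d-1)/2})$. For growing $d$ our bounds are tight up to a factor $2^{O(d)}$.

## 1 Introduction

This paper concerns the number of samples that a motion planner needs in order to guarantee a short path. Suppose, for instance, that a drone flies in straight lines between waypoints that were fixed before the obstacles became known. We would like its route to be nearly as short as the best route that keeps a distance $\delta$ from the obstacles. How many waypoints are needed, and where should they be placed?

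Our motivation comes from the probabilistic roadmap method (PRM) [9] and the many planners built on it. Their classical guarantees hold only as the number of samples tends to infinity. Tsao, Solovey and Pavone [18] asked for the smallest sample size and connection radius that guarantee a solution of prescribed quality. They called a sample set and a radius *$(\delta,\varepsilon)$-complete* if the roadmap always contains a path within a factor $1+\varepsilon$ of the shortest $\delta$-clear path. For fixed $d$ they proved that $O((\varepsilon\delta)^{-d})$ samples suffice and that $\Omega(\delta^{-d})$ are necessary.

Better sample sets have since been designed [5, 14], but the savings depend only on $d$, and the gap of order $\varepsilon^{-d}$ has remained. These upper bounds all move points of an optimal path to nearby samples and charge each displacement to the length. This calls for a sample within distance about $\varepsilon\delta$ of every configuration.

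**Contribution.** We close the gap. Our main tool shows that in any dimension a curve can be rounded to a sample set of covering radius $\beta$, moving it by at most $3\beta$, *without increasing its length*. We obtain the following results, stated here for fixed $d$.

- Covering radius $\delta/3$ implies $(\delta,0)$-completeness when the connection radius is unrestricted. Hence $\Theta(\delta^{-d})$ samples are necessary and sufficient for every $\varepsilon\ge0$ (Theorem 1).
- The constant $1/3$ cannot be raised above $1/2$, and in the plane $1/2$ is the exact threshold (Theorem 2).
- For connection radius $r$ the optimal sample size is $\Theta(\delta^{-d}+r^{-d}\varepsilon^{-(d-1)/2})$ (Theorem 3). Random samples attain it up to a logarithmic factor, whereas lattices are polynomially worse as $\varepsilon\to0$.
- For several robots the dependence on $\varepsilon$ is unavoidable, and the optimal size is $\Theta(\delta^{-d}\varepsilon^{-(d-1)/2})$ per robot (Theorem 4).

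**Organization.** Section 2 discusses earlier work, and Section 3 defines the problem and the sample sets that we use. Section 4 presents the rounding procedure. Section 5 analyzes it and proves the matching lower bounds.

## 2 Related work

We first survey guarantees for roadmaps, and then the techniques for curves on which we draw.

### 2.1 Finite-sample guarantees

Karaman and Frazzoli [8] proved that PRM is asymptotically optimal for a suitable connection radius. For finitely many random samples, Dobson et al. [6] bounded the probability of a near-optimal solution, and Shaw et al. [15] that of a feasible one. Janson, Ichter and Pavone [7] showed that covering radius $\beta$ and connection radius $2\beta<r<\delta$ give a deterministic guarantee with $\varepsilon=2\beta/(r-2\beta)$.

Tsao et al. [18] proved $(\delta,\varepsilon)$-completeness for
$$\beta=\frac{\varepsilon\delta}{\sqrt{1+\varepsilon^2}},\qquad r=\frac{2(1+\varepsilon)\delta}{\sqrt{1+\varepsilon^2}}.\tag{1}$$
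Their lower bound concerns feasibility and does not involve $\varepsilon$. Dayan et al. [5] met condition (1) with fewer samples by using a staggered grid. Panasoff and Solovey [14] reduced the number further with the lattice $A_d^*$.

For several robots, Shome et al. [16] proved that the tensor product of individual roadmaps is asymptotically optimal. Dayan et al. [5] gave a finite-sample version, again with covering radius of order $\varepsilon\delta$.

### 2.2 Approximation of curves

Our rounding procedure combines two known operations. One is greedy simplification, as used by Agarwal et al. [2] for the Fréchet distance. The other is the taut string, which minimizes length or energy inside a tube [4, 11]. The new point is that the savings from these two operations pay for the entire cost of rounding. Our planar argument uses the visibility-graph principle [12] and resembles the shortest-path rounding of Milenkovic [13].

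It is well known that a sideways displacement lengthens a straight segment only to second order. This fact underlies estimates of geodesic distances on smooth manifolds [1], and the placement of Steiner points on separating lines and hyperplanes at spacing of order $\sqrt\varepsilon$ [3, 10]. We use such a placement in Example 2. The screens defined below are a single-scale version of dense forests [17].

## 3 Problem statement

Let $d\ge2$ and $\mathcal C=[0,1]^d$. We write $\|\cdot\|$ for the Euclidean norm, $\mathcal B_\rho(A)$ for the closed $\rho$-neighborhood of a point, set or path $A$, and $\theta_d$ for the volume of the unit ball. Note that $\theta_d\le2\theta_{d-1}$. All paths are rectifiable, and $|\sigma|$ is the length of $\sigma$. The notation $a\asymp b$ means that $K^{-d}b\le a\le K^db$ for an absolute constant $K$.

An *instance* $\langle\mathcal F,S,T\rangle$ consists of an arbitrary free space $\mathcal F\subseteq\mathcal C$ and two points $S,T\in\mathcal F$. A path $\sigma$ is *$\delta$-clear* if $\mathcal B_\delta(\sigma)\subseteq\mathcal F$. Let $\mathrm{OPT}_\delta$ be the infimum length of a $\delta$-clear path from $S$ to $T$.

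A *sample set* is a finite set $\mathcal X\subset\mathcal C$. For $r\in(0,\infty]$, the *roadmap* has vertex set $(\mathcal X\cup\{S,T\})\cap\mathcal F$. Two vertices are adjacent if the segment between them lies in $\mathcal F$ and has length at most $r$.

**Definition 1** ([18], in the form of [5, 14])**.** The pair $(\mathcal X,r)$ is *$(\delta,\varepsilon)$-complete* if, for every instance with $\mathrm{OPT}_\delta<\infty$, the roadmap contains a path from $S$ to $T$ of length at most $(1+\varepsilon)\mathrm{OPT}_\delta$. We denote the least size of such a set $\mathcal X$ by $N(\delta,\varepsilon,r)$.

Since the roadmap is finite, completeness follows once we find a roadmap path of length at most $(1+\varepsilon)|\sigma|$ for each $\delta$-clear path $\sigma$ of positive length.

**Definition 2.** A sample set is a *$\beta$-cover* if it meets every closed ball of radius $\beta$ contained in $\mathcal C$. It is a *$(\lambda,w)$-screen* if it meets $\mathcal B_w(I)$ for every segment $I$ of length $\lambda$ with $\mathcal B_w(I)\subseteq\mathcal C$.

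A set of covering radius at most $\beta$ is a $\beta$-cover. A $w$-cover is a $(\lambda,w)$-screen for every $\lambda$.

### 3.1 Examples

The following three constructions are used in Section 5. In all of them $0<\beta,\lambda,w\le1$.

**Example 1:** Take a maximal subset of $\mathcal C$ with pairwise distances greater than $\beta$. Every point of $\mathcal C$ is within $\beta$ of it. The balls of radius $\beta/2$ around its points are disjoint and lie in a cube of side $2$. We obtain a $\beta$-cover of size at most $4^d/(\theta_d\beta^d)$.

**Example 2:** Divide $\mathcal C$ into cubes of side $1/m$, where $m=\lceil\sqrt d/\lambda\rceil$. A segment of length $\lambda$ does not fit in the interior of one cube, so it meets one of the $d(m+1)$ walls $\{x\in\mathcal C:x_i=j/m\}$. On each wall place the set of Example 1, for dimension $d-1$ and radius $w$. We obtain a $(\lambda,w)$-screen of size at most
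$$\frac{d(m+1)4^{d-1}}{\theta_{d-1}w^{d-1}}\le\frac{2^{O(d)}}{\theta_d\lambda w^{d-1}}.$$

**Example 3:** Draw $n$ independent uniform points from $\mathcal C$, and assume $w\le\lambda/2$. There is a grid of at most $(2\sqrt d/w)^d$ points that comes within $w/2$ of every point of $\mathcal C$. Each set $\mathcal B_w(I)$ of Definition 2 contains a set $\mathcal B_{w/2}(I')$, where $I'$ joins two grid points and has length at least $\lambda/2$. By the union bound, the sample fails to be a $(\lambda,w)$-screen with probability at most
$$(2\sqrt d/w)^{2d}\exp\left(-n\,2^{-d-1}\theta_d\lambda w^{d-1}\right).$$
Likewise, it fails to be a $\beta$-cover with probability at most $(2\sqrt d/\beta)^d\exp(-n\,2^{-d}\theta_d\beta^d)$.

## 4 Rounding framework

This section describes how to turn a path into a polygonal path through samples. The procedure serves only the analysis. The planner itself just searches the roadmap for a shortest path.

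An *$\mathcal X$-path* is a map $g:[0,L]\to\mathbb R^d$ with *knots* $0=a_0<\dots<a_n=L$, such that $g$ is affine between consecutive knots and $g(a_j)\in\mathcal X$ for $0<j<n$. Its *edges* are the segments from $g(a_{j-1})$ to $g(a_j)$.

We work with energy rather than length. For Lipschitz maps $f,h:[0,L]\to\mathbb R^d$ put
$$\langle f,h\rangle=\int_0^L f'(t)\cdot h'(t)\,dt,\qquad E(f)=\langle f,f\rangle.$$
The Cauchy–Schwarz inequality gives, for $0\le a<b\le L$,
$$|f|^2\le L\,E(f),\qquad \int_a^b\|f'\|^2\ge\frac{\|f(b)-f(a)\|^2}{b-a}.\tag{2}$$
The second bound is an equality when $f$ is affine on $[a,b]$.

The input is a $\beta$-cover $\mathcal X$ and a path $\sigma:[0,L]\to\mathcal C$ with $L>0$ and $\mathcal B_{3\beta}(\sigma)\subseteq\mathcal C$. The path is parametrized by arc length, so $E(\sigma)=L$. We simplify it, pull it taut, and snap it to $\mathcal X$. Each step moves it by at most $\beta$.

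**Step I:** For $a<b$, let $\sigma_{a,b}$ be the affine map that agrees with $\sigma$ at $a$ and $b$, and let
$$\Delta(a,b)=\max_{a\le t\le b}\|\sigma(t)-\sigma_{a,b}(t)\|.$$
This quantity is continuous in $b$ and is at most $b-a$. Set $t_0=0$. Given $t_{i-1}<L$, let $t_i$ be the smallest $b\in(t_{i-1},L]$ with $\Delta(t_{i-1},b)=\beta$, or $L$ if there is none. Every step but the last advances by at least $\beta$, so we reach $t_m=L$ for some $m$.

Let $p$ equal $\sigma_{t_{i-1},t_i}$ on each $[t_{i-1},t_i]$. Then $\|p(t)-\sigma(t)\|\le\beta$ for all $t$, with equality somewhere in each of the first $m-1$ intervals.

**Step II:** Let $\mathcal K$ be the set of maps $h$ that are affine on each $[t_{i-1},t_i]$, agree with $p$ at $0$ and $L$, and satisfy $\|h(t_i)-p(t_i)\|\le\beta$ for all $i$. This is a compact convex set of finite dimension. Let $c$ minimize $E$ over $\mathcal K$.

Call $t_i$ *tight* if $\|c(t_i)-p(t_i)\|=\beta$. Let $s_1<\dots<s_q$ be the tight times, where possibly $q=0$, and put $s_0=0$ and $s_{q+1}=L$.

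**Step III:** For $1\le j\le q$, the ball $\mathcal B_\beta(c(s_j))$ lies in $\mathcal B_{3\beta}(\sigma)$, so it contains a sample $z_j$. Let $e$ be affine on each $[s_{j-1},s_j]$, with $e(0)=e(L)=0$ and $e(s_j)=z_j-c(s_j)$ for $1\le j\le q$. The output is $g=c+e$.

## 5 Theoretical foundations

We begin with roadmaps whose edges may be arbitrarily long. We then bound the connection radius, and use the resulting short edges to coordinate several robots.

### 5.1 Unrestricted connection radius

**Theorem 1.** *If $\mathcal X$ is a $(\delta/3)$-cover, then $(\mathcal X,\infty)$ is $(\delta,0)$-complete. Moreover, for $0<\delta\le1/12$ and every $\varepsilon\ge0$,*
$$\frac{6^{-d}}{\theta_d\delta^d}\le N(\delta,\varepsilon,\infty)\le\frac{12^d}{\theta_d\delta^d}.$$

The first statement applies to the lattices of [5, 14]. For $d=6$ and $\varepsilon=0.1$, it allows them to be about $1400$ times sparser than (1) prescribes, at the price of longer edges. The lower bound is due to Tsao et al. [18], who obtain a better constant. We include a short version of their argument.

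The upper bound rests on the following lemma.

**Lemma 1.** *The output $g$ of Section 4 is an $\mathcal X$-path with the same endpoints as $\sigma$. It satisfies $\|g(t)-\sigma(t)\|\le3\beta$ for all $t$, and $|g|\le|\sigma|$.*

*Proof.* The maps $c-p$ and $e$ are piecewise affine and have norm at most $\beta$ at their breakpoints, hence everywhere. Together with Step I this gives the distance bound.

Suppose that $0<i<m$ and $t_i$ is not tight. Then $c(t_i)$ can be moved slightly in any direction without leaving $\mathcal K$. The gradient of $E$ with respect to this value is $2(c'(t_i^-)-c'(t_i^+))$, and it must vanish. Thus $c$ is affine on each $[s_{j-1},s_j]$, and $g$ is an $\mathcal X$-path with knots $s_0,\dots,s_{q+1}$. If $q=0$, then $g$ is a segment and we are done. Assume from now on that $q\ge1$.

We first bound the energy saved in Step I. The map $\sigma-p$ vanishes at every $t_i$, and $p'$ is constant between these times. Hence $\langle p,\sigma-p\rangle=0$, and
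$$E(p)=E(\sigma)-E(\sigma-p).\tag{3}$$
For $i<m$, the norm of $\sigma-p$ equals $\beta$ at some $t\in(t_{i-1},t_i)$. By (2),
$$\int_{t_{i-1}}^{t_i}\|\sigma'-p'\|^2\ge\frac{\beta^2}{t-t_{i-1}}+\frac{\beta^2}{t_i-t}\ge\frac{4\beta^2}{t_i-t_{i-1}}.$$
Each tight time $s_j$ equals some $t_i$ with $0<i<m$, and then $[t_{i-1},t_i]\subseteq[s_{j-1},s_j]$. Summing over $j$ gives
$$E(\sigma-p)\ge\sum_{j=1}^q\frac{4\beta^2}{s_j-s_{j-1}}.\tag{4}$$

The last interval is paid for by Step II. The map $p-c$ has norm $\beta$ at $s_q$ and vanishes at $L$, so
$$E(p-c)\ge\frac{\beta^2}{L-s_q}.\tag{5}$$
The map $e$ changes by at most $2\beta$ over each of its first $q$ intervals, and by at most $\beta$ over the last one. The equality case of (2), together with (4) and (5), yields
$$E(e)\le E(\sigma-p)+E(p-c).\tag{6}$$

It remains to control the cross term $\langle c,e\rangle$. Observe that $p-e\in\mathcal K$. Since $c$ minimizes $E$ over this convex set, $\langle c,(p-e)-c\rangle\ge0$, that is, $\langle c,e\rangle\le\langle c,p-c\rangle$. Therefore
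$$\begin{aligned}
E(g)&=E(c)+2\langle c,e\rangle+E(e)\\
&\le E(c)+2\langle c,p-c\rangle+E(e)\\
&=E(p)-E(p-c)+E(e)\\
&\le E(\sigma)=L,
\end{aligned}$$
where the last line uses (3) and (6). By (2), $|g|\le L$. ∎

*Proof of Theorem 1.* Apply Lemma 1 with $\beta=\delta/3$ to a $\delta$-clear path $\sigma$. The output lies in $\mathcal B_\delta(\sigma)\subseteq\mathcal F$, so it is a roadmap path of length at most $|\sigma|$. Example 1 now gives the upper bound on $N$.

For the lower bound, take $y\in[3\delta,1-3\delta]^d$ and $\mathcal F=\mathcal B_{3\delta}(y)\setminus\{y\}$. Let $S,T$ be antipodal points at distance $2\delta$ from $y$. A semicircle around $y$ joins them and is $\delta$-clear, while the segment $ST$ is blocked. A complete set must therefore meet $\mathcal B_{3\delta}(y)$. As this holds for every $y$, we get $|\mathcal X|\,\theta_d(3\delta)^d\ge(1-6\delta)^d\ge2^{-d}$. ∎

### 5.2 The critical covering radius

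We next ask how far the constant $1/3$ can be raised.

**Theorem 2.**

*(i) If $d=2$ and $\mathcal X$ is a $\beta$-cover with $\beta<\delta/2$, then $(\mathcal X,\infty)$ is $(\delta,0)$-complete.*

*(ii) For every $d\ge2$, every $\alpha>1/2$ and all sufficiently small $\delta$, there is an $\alpha\delta$-cover $\mathcal X$ such that $(\mathcal X,\infty)$ is not $(\delta,0)$-complete.*

For $d\ge3$ the critical ratio thus lies between $1/3$ and $1/2$. We do not know its exact value.

*Proof.* (i) Fix $\beta'\in(\beta,\delta/2)$. Let $Y$ consist of $\mathcal X$ and of the points of a fine square grid that lie outside $\mathcal C$. If the grid is fine enough, every disc of radius $\beta'$ in the plane meets $Y$. Indeed, either the concentric disc of radius $\beta$ lies in $\mathcal C$, or the larger disc contains a half-disc of radius $\beta'-\beta$ disjoint from $\mathcal C$.

For $o\in\mathbb R^2\setminus\mathcal F$, let $P_o$ be the interior of the convex hull of $Y\cap\mathcal B_\delta(o)$. For every unit vector $u$, the disc $\mathcal B_{\beta'}(o+\delta u/2)$ lies in $\mathcal B_\delta(o)$ and in the half-plane $\{x:(x-o)\cdot u>0\}$. Each of these discs meets $Y$, so $o\in P_o$. Consequently
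$$\mathcal F'=\mathbb R^2\setminus\bigcup_o P_o$$
is a compact subset of $\mathcal F$. A $\delta$-clear path $\sigma$ from $S$ to $T$ avoids every $\mathcal B_\delta(o)$, so it lies in $\mathcal F'$. Hence $\mathcal F'$ contains a shortest path $\pi$ from $S$ to $T$, and $|\pi|\le|\sigma|$.

The polygons $P_o$ have vertices in $Y$ and diameter at most $2\delta$, so only finitely many distinct ones meet any bounded set. Near a point $x\in\mathcal F'\setminus Y$, the set $\mathcal F'$ is therefore an intersection of half-planes, and $\pi$ cannot bend at $x$. Since $\pi$ is simple, it is polygonal, with interior vertices in $Y\cap\mathcal C=\mathcal X$.

(ii) Fix $1<h<H<2\alpha$, and move the origin to the center of $\mathcal C$. Let $\mathcal X$ consist of the points of a fine grid in $\mathcal C$ that lie outside the slab $0<x_2<H\delta$. The slab is narrower than $2\alpha\delta$, so $\mathcal X$ is an $\alpha\delta$-cover if the grid is fine enough.

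Let $\mathcal F=\mathcal C\setminus\{x:x_1=0,\ x_2\le0\}$, and let $S,T=(\mp\frac14,0,\dots,0)$. The two-segment path through $(0,h\delta,0,\dots,0)$ has distance $h\delta/\sqrt{1+16h^2\delta^2}$ from the obstacle. For small $\delta$ it is $\delta$-clear, so $\mathrm{OPT}_\delta\le2\sqrt{1/16+h^2\delta^2}$.

A roadmap path from $S$ to $T$ must have a vertex with $x_2>0$, and hence with $x_2\ge H\delta$. Its length is at least $2\sqrt{1/16+H^2\delta^2}>\mathrm{OPT}_\delta$. ∎

### 5.3 Bounded connection radius

When long edges are forbidden, even a straight path has to pass through samples. The next theorem gives the resulting cost.

**Theorem 3.** *For $0<\delta\le1/12$, $0<\varepsilon\le1$ and $0<r\le1/4$,*
$$N(\delta,\varepsilon,r)\asymp\frac1{\theta_d}\left(\frac1{\delta^d}+\frac1{r^d\varepsilon^{(d-1)/2}}\right).$$

In particular, for the connection radius in (1), the factor $\varepsilon^{-d}$ of [5, 14, 18] drops to $\varepsilon^{-(d-1)/2}$, and this is optimal. We prepare one lemma for each direction of the proof.

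**Lemma 2.** *Let $\mathcal X$ be a $\beta$-cover and a $(\lambda,w)$-screen. Let $\sigma:[0,L]\to\mathcal C$ be parametrized by arc length, with $\mathcal B_{3\beta+w}(\sigma)\subseteq\mathcal C$. Then there is an $\mathcal X$-path $\pi$ on $[0,L]$, with the same endpoints as $\sigma$, such that:*

*(i) $\|\pi(t)-\sigma(t)\|\le3\beta+w$ for all $t$;*

*(ii) every edge has length at most $5\lambda+2w$;*

*(iii) $|\pi|\le(1+2w^2/\lambda^2)L$.*

*Proof.* We modify each edge of the path $g$ of Lemma 1. An edge of length $D<3\lambda$ is left as it is. Otherwise, parametrize it by arc length as $f:[0,D]\to\mathcal C$. Divide $[0,D]$ into $n$ equal pieces, where $n\ge3$ is the largest odd integer not exceeding $D/\lambda$. Each piece has length between $\lambda$ and $5\lambda/3$.

Since $\mathcal B_w(f)\subseteq\mathcal C$, each even-numbered piece contains a time at which $f$ is within $w$ of a sample. Mark one such time in each of these pieces, and mark $0$ and $D$. The gap between consecutive marks contains a whole piece and is contained in three pieces. Its length $\ell_j$ thus lies in $[\lambda,5\lambda]$.

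Let $e$ be affine between marks, vanish at $0$ and $D$, and make $f+e$ equal to the chosen sample at every other mark. Then $\|e(t)\|\le w$ for all $t$. Also $\langle f,e\rangle=0$, because $f'$ is constant. Hence
$$E(f+e)\le D+\sum_j\frac{4w^2}{\ell_j}\le D+\frac{4w^2}{\lambda^2}\sum_j\ell_j=D\left(1+\frac{4w^2}{\lambda^2}\right).$$
By (2), $|f+e|\le(1+2w^2/\lambda^2)D$. Each edge of $f+e$ has length at most $5\lambda+2w$. We replace the original edge by $f+e$, rescaled affinely to the parameter interval of that edge. Doing so for all edges gives (i)–(iii). ∎

**Lemma 3.** *Let $0<\delta\le1/12$, $0<D\le1/2$ and $0<\varepsilon\le1$. Suppose that for all $S,T\in[\delta,1-\delta]^d$ with $T-S=(D,0,\dots,0)$, some $x\in\mathcal X$ satisfies $\|x-S\|+\|x-T\|\le(1+\varepsilon)D$. Then*
$$|\mathcal X|\ge\frac{3^{-d}}{\theta_dD^d\varepsilon^{(d-1)/2}}.$$

*Proof.* The admissible points $S$ fill a box of volume $(1-2\delta-D)(1-2\delta)^{d-1}\ge3^{-d}$. Those served by a given sample $x$ lie in an ellipsoid. One of its semi-axes is $(1+\varepsilon)D/2\le D$, and the others are $\frac D2\sqrt{2\varepsilon+\varepsilon^2}<D\sqrt\varepsilon$. Its volume is at most $\theta_dD^d\varepsilon^{(d-1)/2}$, and these ellipsoids must cover the box. ∎

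*Proof of Theorem 3.* Set
$$\beta=\delta/4,\qquad\lambda=r/6,\qquad w=\min\{\delta/4,\ \lambda\sqrt\varepsilon/2\}.$$
Then $3\beta+w\le\delta$, $5\lambda+2w\le r$ and $2w^2/\lambda^2\le\varepsilon$. By Lemma 2, the pair $(\mathcal X,r)$ is $(\delta,\varepsilon)$-complete whenever $\mathcal X$ is both a $\beta$-cover and a $(\lambda,w)$-screen.

If $w=\delta/4$, the cover of Example 1 has both properties. Otherwise we add to it the screen of Example 2, which has at most $2^{O(d)}/(\theta_dr^d\varepsilon^{(d-1)/2})$ points. This proves the upper bound.

For the lower bound, the first term follows from Theorem 1, since $N(\delta,\varepsilon,r)\ge N(\delta,\varepsilon,\infty)$. For the second, take $\mathcal F=\mathcal C$ and $S,T\in[\delta,1-\delta]^d$ at distance $D=2r$. Then $\mathrm{OPT}_\delta=D$, and every roadmap path from $S$ to $T$ visits a sample. A complete set thus satisfies the hypothesis of Lemma 3. ∎

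We record two consequences for common sampling schemes. First, by Example 3 and the proof above,
$$2^{O(d)}\,N(\delta,\varepsilon,r)\,\log\frac1{\gamma\delta\varepsilon r}$$
uniform random samples are $(\delta,\varepsilon)$-complete with probability at least $1-\gamma$, for any $0<\gamma<1$.

Second, fix $d$ and let $r\le1/12$. If the points of a translated lattice in $\mathcal C$ are $(\delta,\varepsilon)$-complete with radius $r$, then the lattice has density $\rho=\Omega(r^{-d}\varepsilon^{-d/2})$. Indeed, by Minkowski's theorem the dual lattice has a nonzero vector of length $O(\rho^{1/d})$. The samples therefore lie on parallel hyperplanes with spacing $h=\Omega(\rho^{-1/d})$.

Suppose that $h\ge4r\sqrt\varepsilon$. Then some point within $2r\sqrt\varepsilon$ of the center of $\mathcal C$ is at distance at least $2r\sqrt\varepsilon$ from all these hyperplanes. Center there a segment $ST$ of length $2r$ parallel to them. It is $\delta$-clear in $\mathcal C$, yet the ellipsoid $\|x-S\|+\|x-T\|\le2r(1+\varepsilon)$ contains no sample. This contradicts completeness, so $h<4r\sqrt\varepsilon$, which gives the claim.

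### 5.4 Several robots

We now consider $k$ robots, each with configuration space $\mathcal C$, start $S_i$ and target $T_i$. The joint free space is an arbitrary set $\mathcal F\subseteq\mathcal C^k$. A motion $(\sigma_1,\dots,\sigma_k):[0,1]\to\mathcal C^k$ has cost $\sum_i|\sigma_i|$. It is *$\delta$-clear* if
$$\mathcal B_\delta(\sigma_1(\tau))\times\dots\times\mathcal B_\delta(\sigma_k(\tau))\subseteq\mathcal F\quad\text{for all }\tau.$$
For translating bodies this agrees, up to a factor of $2$ in $\delta$, with keeping distance $\delta$ from the obstacles and from one another.

The *tensor roadmap* [5, 16] has as vertices the points of $\prod_i(\mathcal X\cup\{S_i,T_i\})$ that lie in $\mathcal F$. Two vertices are adjacent if each robot moves by at most $r$ and the segment between them in $\mathcal C^k$ lies in $\mathcal F$. Completeness is defined as in Definition 1. Let $N_k(\delta,\varepsilon)$ be the least size of a set $\mathcal X$ that is $(\delta,\varepsilon)$-complete for some $r\in(0,\infty]$.

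**Theorem 4.** *For every $k\ge2$, $0<\delta\le1/12$ and $0<\varepsilon\le1/2$,*
$$N_k(\delta,\varepsilon)\asymp\frac1{\theta_d\,\delta^d\,\varepsilon^{(d-1)/2}}.$$

The contrast with Theorem 1 arises because robots may have to wait for one another, and they can wait only at vertices. In the upper bound we schedule the robots along the reference motion, as in [5, 16].

*Proof.* Set $\beta=\lambda=\delta/10$, $w=\lambda\sqrt\varepsilon/2$ and $r=6\lambda$. Let $\mathcal X$ be the union of the sets of Examples 1 and 2. It has the stated size.

Consider a $\delta$-clear motion. Robots that do not move in it stay at their starts. For each other robot, let $\ell_i(\tau)$ be the distance it has traveled by time $\tau$. Lemma 2 gives an $\mathcal X$-path $\pi_i$ with edges of length at most $r$, such that $|\pi_i|\le(1+\varepsilon)|\sigma_i|$ and
$$\|\pi_i(\ell_i(\tau))-\sigma_i(\tau)\|\le3\beta+w\quad\text{for all }\tau.$$

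Let $a_{i,0}<a_{i,1}<\cdots$ be the knots of $\pi_i$, and let $\tau_{i,j}$ be the first time at which $\ell_i$ equals $a_{i,j}$. Sort all pairs $(i,j)$ with $j\ge1$ by $\tau_{i,j}$, breaking ties arbitrarily. For each pair in turn, move robot $i$ along its $j$th edge while the others stand still.

Consider a move associated with time $\tau$. The moving robot $i$ traverses an edge that ends at $\pi_i(\ell_i(\tau))$. A robot $i'$ that stands at its $j'$th knot satisfies $a_{i',j'}\le\ell_{i'}(\tau)\le a_{i',j'+1}$, or $\ell_{i'}(\tau)=a_{i',j'}$ if that knot is its last. It is thus within $r$ of $\pi_{i'}(\ell_{i'}(\tau))$. So throughout the move, every robot is within $r+3\beta+w\le\delta$ of its reference position at time $\tau$. The move lies in $\mathcal F$, which proves the upper bound.

For the lower bound, take $S,T\in[\delta,1-\delta]^d$ at distance $D=5\delta$. Robots 1 and 2 each travel along $ST$ in their own copy of $\mathcal C$, and the other robots are at rest. Robot 1 covers half of the segment, then robot 2 covers all of it, and then robot 1 finishes. Let $\mathcal F$ be the smallest set for which this motion is $\delta$-clear. Then $\mathrm{OPT}_\delta=2D$.

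In a roadmap solution of cost at most $2D(1+\varepsilon)$, each of the two robots travels at most $(1+2\varepsilon)D<3D$. If neither visits a sample, each traverses $ST$ exactly once, in a single step. The fractions of the segment that they have covered then pass through $(1,0)$ or $(0,1)$ if the steps are different, and through $(\frac14,\frac14)$ if they coincide. None of these positions lies in $\mathcal F$, since $D/4>\delta$.

Hence one of the two robots visits a sample $x$, and $\|x-S\|+\|x-T\|\le(1+2\varepsilon)D$. Lemma 3, with $2\varepsilon$ in place of $\varepsilon$, completes the proof. ∎

For small $\delta$ and $\varepsilon$, the same lower bound holds already for three congruent balls without obstacles. Measure lengths in units of $\delta$, and take the coplanar points $P=(-5,0)$, $Q=(5,0)$ and $R=(0,100)$. Three balls of radius $3$ must move from $P$ to $Q$, from $Q$ to $R$, and from $R$ to $P$. Move the second ball a tenth of its way, then the first and the third in turn to their targets, and then finish the second. The centers stay more than $8$ apart, so this motion along straight lines is $\delta$-clear.

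Suppose instead that each ball moves in a single step. No ball can arrive before the ball occupying its target leaves, so all three must move together. But then the second and third collide halfway. Thus a near-optimal solution visits a sample in one of three ellipsoids, each of volume at most $2^{O(d)}\theta_d\delta^d\varepsilon^{(d-1)/2}$. Translating the instance, as in Lemma 3, gives the bound.
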